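\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\var}{\operatorname{var}}
\newcommand{\gJ}{\mathrel{\mathscr J}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\Z}{\mathbf Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{sortlemma}{Sorting Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Classification of inherently non-finitely based\\ finite involution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite algebra is \textit{inherently non-finitely based} if no locally finite variety containing it has a finite basis of identities.

We prove that a finite involution semigroup has this property if and only if all Zimin words are isoterms for it, and that the property can be recognized in polynomial time. We also present a 21-element example whose variety omits the twisted semilattice, and solve the Eilenberg--Sch\"utzenberger problem for involution semigroups.
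\end{abstract}

\section{Introduction}
\label{sec: intro}

A variety is \textit{finitely based} (FB) if finitely many identities define it. A finite algebra is \textit{inherently non-finitely based} (INFB) if it belongs to no locally finite FB variety. A single INFB member thus prevents a finitely generated variety from being FB, which makes this notion one of the main tools in the finite basis problem (see the survey~\cite{Volkov-01}).

Finite INFB semigroups were described by M.~Sapir~\cite{Sapir-87a,Sapir-87b}. Define the \textit{Zimin words} by
\[
\Z_1=x_1,\qquad \Z_{n+1}=\Z_nx_{n+1}\Z_n.
\]
A word $\mathbf u$ is an \textit{isoterm} for an algebra $S$ if $S$ satisfies no identity $\mathbf u\approx\mathbf v$ with $\mathbf v\ne\mathbf u$. Sapir proved that a finite semigroup is INFB exactly when all Zimin words are isoterms for it, and converted this condition into an algorithm.

An \textit{involution semigroup} is a semigroup with a unary operation satisfying $(x^*)^*\approx x$ and $(xy)^*\approx y^*x^*$. Forgetting this operation gives its \textit{reduct}. Inverse semigroups and matrix monoids with transposition are the standard examples. Sapir's description does not pass from the reduct to the involution semigroup: the six-element Brandt monoid is INFB as a semigroup but not as an inverse semigroup~\cite{Sapir-93}.

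The problem of describing finite INFB involution semigroups was taken up by Dolinka~\cite{Dolinka-10} and by Auinger, Dolinka and Volkov~\cite{ADV-12}. They proved that a finite involution semigroup is INFB if all Zimin words are isoterms for it, identities with involution being allowed. In the opposite direction, they showed that identities of certain special shapes, such as $x\approx x\mathbf w(x,x^*)x$ or $\Z_n\approx\Z_n\mathbf w$, rule this property out. Let $\mathrm{TSL}$ denote the \textit{twisted semilattice} $\{e,f,0\}$, in which $ef=0$ and $e^*=f$. Call $S$ \textit{twisted} if the variety $\var S$ generated by $S$ contains $\mathrm{TSL}$. Auinger, Dolinka, Pervukhina and Volkov~\cite{ADPV-14} proved that a finite twisted involution semigroup with an INFB reduct is INFB, and that these are the only INFB examples among finite \textit{regular} involution semigroups. To our knowledge, it has remained open whether the condition on Zimin words is necessary in general, and whether the INFB property of finite involution semigroups is decidable.

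We answer both questions. A \textit{projection} is an idempotent $e$ with $e^*=e$, and $s^\omega$ is the idempotent power of $s$. The relation $a\preccurlyeq b$ is defined in Subsection~\ref{subsec: order}. If all subgroups are trivial, then it just says that $cac=c$ implies $cbc=c$.

\begin{theorem}
\label{T: main}
For a finite involution semigroup $S$ the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $S$ is INFB;
\item[\textup{(ii)}] all Zimin words are isoterms for $S$;
\item[\textup{(iii)}] either $S$ is twisted and its reduct is INFB, or $S$ is not twisted and $a\not\preccurlyeq(aa^*)^\omega a$ for some projection $e$ and some $a\in eSe$.
\end{itemize}
Consequently, the INFB property of finite involution semigroups is decidable in polynomial time.
\end{theorem}

The second alternative in~(iii) does occur (Proposition~\ref{P: example}), so the description in~\cite{ADPV-14} fails without regularity. Theorem~\ref{T: main} also implies that $\var S$ is FB whenever its finite members are defined by finitely many identities (Theorem~\ref{T: ES}).

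Our argument resembles the one by which Gusev and O.~Sapir~\cite{Gusev-Sapir-22} classified limit varieties of $\mathscr J$-trivial monoids. Either certain test words are stable, and then the Dilworth--Perkins quotient built from them is an obstruction, or some test word is unstable, and then the resulting identities are sorted until a positive sufficient condition applies. Our example is an instance of the generalized Dilworth--Perkins construction used in that paper. Two tools are borrowed: the use of uniformly recurrent words in Section~\ref{sec: sufficient} follows Margolis and M.~Sapir~\cite{Margolis-Sapir-95}, and the use of the hypercenter in Section~\ref{sec: classification} follows~\cite{Sapir-87b}.

The paper has six sections. Notation and auxiliary facts are collected in Section~\ref{sec: prelim}. In Section~\ref{sec: sufficient} we show that an identity $\Z_n\approx\mathbf w$ involving the involution always rules out the INFB property. In Section~\ref{sec: classification} we determine when such an identity exists and prove Theorem~\ref{T: main}. Section~\ref{sec: example} contains the example, and Section~\ref{sec: ES} deals with the Eilenberg--Sch\"utzenberger problem.

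\section{Preliminaries}
\label{sec: prelim}

\subsection{Words, identities and Dilworth--Perkins construction}

A \textit{word} is a sequence of letters $x$ and starred letters $x^*$, non-empty unless stated otherwise. The words over an alphabet form the free involution semigroup. A word or an identity is \textit{plain} if no starred letter occurs in it. Subwords are contiguous, so subwords of isoterms are isoterms. An \textit{instance} of a word is the result of substituting words for its letters. We write $\Z_n(a_1,\dots,a_n)$ for the value of $\Z_n$ at $x_i=a_i$.

We need the following results of M.~Sapir. The \textit{hypercenter} of a finite group $G$ is the last term of its upper central series $1=\zeta_0(G)\le\zeta_1(G)\le\cdots$.

\begin{fact}[\cite{Sapir-87a,Sapir-87b}; see also~\cite{Sapir-14}]
\label{F: Sapir}
\quad
\begin{itemize}
\item[\textup{(i)}] A finite semigroup is INFB if and only if all Zimin words are isoterms for it.
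\item[\textup{(ii)}] A finite semigroup $S$ is INFB if and only if there are a submonoid $M=eSe$ with $e^2=e$, an element $b\in M$ and an idempotent $f\in MbM$ such that no coset of the hypercenter of the maximal subgroup at $f$ contains both $fbf$ and $fb^{\omega+1}f$.
\item[\textup{(iii)}] For each $m$ there is an infinite plain word $U_m$ over a finite alphabet with the following property. If a semigroup variety is defined by identities in at most $m$ letters and all Zimin words are isoterms for it, then so are all finite subwords of $U_m$.\qed
\end{itemize}
\end{fact}

For a set $W$ of words over a finite alphabet $X$, let $S(W)$ be the Rees quotient of the free involution semigroup over $X$ by the ideal of all words that are not subwords of words in $W\cup W^*$. This is the Dilworth--Perkins construction~\cite{Perkins-69} with an involution added. The next lemma is in essence the argument of~\cite{Dolinka-10,ADV-12}. We include it because Section~\ref{sec: ES} requires this form.

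\begin{lemma}
\label{L: S(W)}
Let all Zimin words be isoterms for an involution semigroup $S$, and let $W$ be a set of finite subwords of $U_m$. Then $S(W)$ satisfies every identity of $S$ in at most $m$ letters.
\end{lemma}

\begin{proof}
Let $\mathbf s\approx\mathbf t$ be such an identity and $\varphi$ an evaluation in $S(W)$ with $\varphi(\mathbf s)\ne0$. Passing to $\mathbf s^*\approx\mathbf t^*$ if necessary, we may assume that $\varphi(\mathbf s)$ is a subword of $U_m$. Since $U_m$ is plain, no letter occurs in $\mathbf s$ both with and without a star. After interchanging some letters with their starred versions, $\mathbf s$ is plain.

Some instance $\psi(\mathbf s)$ is a subword of a Zimin word. Indeed, otherwise all Zimin words are isoterms for the variety defined by $\mathbf s\approx\mathbf s^2$, while $\varphi(\mathbf s)$ is not, contrary to Fact~\ref{F: Sapir}(iii). Let $\psi$ send the letters outside $\mathbf s$ to a new letter. Since $\psi(\mathbf s)$ is an isoterm for $S$, we have $\psi(\mathbf t)=\psi(\mathbf s)$. Hence $\mathbf t$ is plain and involves only letters of $\mathbf s$. Now Fact~\ref{F: Sapir}(iii), applied to the variety defined by $\mathbf s\approx\mathbf t$, gives $\varphi(\mathbf t)=\varphi(\mathbf s)$.
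\end{proof}

\subsection{Finite involution semigroups}

From now on, $S$ is a finite involution semigroup and $h=|S|+1$. We fix an integer $\omega\ge2$ such that $s^\omega$ is idempotent for all $s\in S$. For an element or a word $s$, put
\[
E(s)=(ss^*)^\omega.
\]
If $s\in S$, then $E(s)$ is a projection.

We use Green's relations and the Rees theorem freely (see~\cite[Appendix~A]{Rhodes-Steinberg-09}). The classes of $s$ are denoted by $R_s$, $L_s$, $H_s$, and $s\le_{\mathscr J}t$ means $s\in S^1tS^1$. In a periodic semigroup, $st\gJ s$ implies $st\gR s$, and dually. If $s,t$ lie in a $\mathscr J$-class $J$ of $S$, then whether $st\in J$ depends only on $L_s$ and $R_t$, and $st\in J$ forces $J$ to be regular.

\begin{fact}
\label{F: stable}
Let $z_1,\dots,z_h$ be the values of $\Z_1,\dots,\Z_h$ under an evaluation in $S$. Then, for some $i<h$, the element $z_i$ is regular and $z_i\gR z_{i+1}$.
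\end{fact}

\begin{proof}
The chain $z_1\ge_{\mathscr J}\dots\ge_{\mathscr J}z_h$ has more than $|S|$ terms, so $z_i\gJ z_{i+1}$ for some $i$. Then $z_i\gR z_{i+1}$. The elements $z_ix_{i+1}$, $z_i$ and their product lie in one $\mathscr J$-class, which is therefore regular.
\end{proof}

Part~(i) of the following lemma is a variant of an observation from~\cite{ADPV-14}.

\begin{lemma}
\label{L: twisted}
\quad
\begin{itemize}
\item[\textup{(i)}] $S$ is not twisted if and only if $rr^*\gJ r$ for every regular $r\in S$.
\item[\textup{(ii)}] Let $S$ be non-twisted and $r\in S$ regular. Then $r^*\gJ r$, and $rp\gR r$ implies $rE(p)\gR r$ for each $p\in S$. Moreover, $E(r)$ is the only projection in $R_r$; in particular, $E(r)r=r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S$ be non-twisted and $f$ an idempotent in $L_r$. The alternating products of $f$ and $f^*$ of length at least two form an ideal $I$ of $\langle f,f^*\rangle$ with $I^*=I$. If $f\notin I$, then $\langle f,f^*\rangle/I\cong\mathrm{TSL}$. Hence $f\in I$, and so $f=(ff^*)^kf$ for some $k\ge1$. Thus $rr^*\gL fr^*\gR ff^*\gJ f\gJ r$. Conversely, if the condition holds, then the argument for~(ii) below shows that $S$ satisfies $x^\omega\approx E(x^\omega)x^\omega$. This identity fails in $\mathrm{TSL}$.

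(ii) We use only that $rr^*\gJ r$ for all regular $r$. It gives $r\le_{\mathscr J}r^*$, whence $r\gJ r^*$. If $rp\gR r$, then $rp$ is regular and $rpp^*r^*\gR rp$, so $rpp^*\gR r$. Repeating this with $pp^*$ in place of $p$, we get $r(pp^*)^{2^k}\gR r$ for all $k$, and therefore $rE(p)\gR r$. Applying this implication to an idempotent $f\in R_r$ and $p=r$ gives $E(r)=fE(r)\gR r$. Finally, $\mathscr R$-related projections $e,e'$ satisfy $e=e'e=(e'e)^*=ee'=e'$.
\end{proof}

\subsection{A quasi-order}
\label{subsec: order}

Let $J$ be a regular $\mathscr J$-class of $S$, written in Rees coordinates over a group $G$. For $s,t\in J$ put $s\sim_kt$ if
\[
s=(i,g,\lambda),\quad t=(i,g',\lambda)\quad\text{and}\quad g^{-1}g'\in\zeta_k(G).
\]
Equivalently, $s\gH t$ and, whenever $u,v\in J$ and $usv$ lies in a maximal subgroup $H\subseteq J$, the elements $usv$ and $utv$ lie in one coset of $\zeta_k(H)$. So these relations do not depend on the coordinates and are preserved by the involution. The relation $\sim_0$ is equality. We write $\sim$ for $\sim_{|S|}$, which corresponds to the hypercenter.

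For $a,b\in S$, define
\[
a\preccurlyeq b\quad\text{if}\quad cac\sim cbc\ \text{ for every regular $c\in S$ with $cac\gJ c$}.
\]
This is a one-sided relative of the generalized group mapping congruences of~\cite{Rhodes-Steinberg-09}.

\begin{lemma}
\label{L: order}
Let $J$ be a regular $\mathscr J$-class of $S$.
\begin{itemize}
\item[\textup{(i)}] If $s\sim_kt$ in $J$, $p,q\in S^1$ and $psq\in J$, then $psq\sim_kptq$.
\item[\textup{(ii)}] If $a\preccurlyeq b$ and $u,v,uav\in J$, then $uav\sim ubv$.
\item[\textup{(iii)}] The relation $\preccurlyeq$ is a quasi-order compatible with the multiplication and the involution.
\item[\textup{(iv)}] If $e^2=e$ and $a,b\in eSe$, then in the definition of $a\preccurlyeq b$ it suffices to consider $c\in eSe$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take idempotents $f\in R_s$ and $f'\in L_s$. Replacing $p,q$ with $pf,f'q\in J$ changes neither product, and the claim is then clear in Rees coordinates.

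(ii) Take $c\in R_v\cap L_u$ and write $u=pc$, $v=cq$. Then $cac\in J$, so $cac\sim cbc$ and~(i) applies.

(iii) Reflexivity, transitivity and compatibility with the involution follow from the definition. If $a\preccurlyeq b$ and $c,cpaqc\in J$, then $cp,qc\in J$, and~(ii) gives $cpaqc\sim cpbqc$.

(iv) If $c,cac\in J$, then $ce,ec\in J$. Any $d\in R_{ec}\cap L_{ce}$ belongs to $eSe$. Write $ce=pd$ and $ec=dq$. Then $cac=p(dad)q$ and $cbc=p(dbd)q$. So $dad\in J$, and $dad\sim dbd$ implies $cac\sim cbc$ by~(i).
\end{proof}

\section{A sufficient condition under which an involution semigroup is not INFB}
\label{sec: sufficient}

Our aim in this section is the following statement.

\begin{proposition}
\label{P: not INFB}
If $S$ satisfies an identity $\Z_n\approx\mathbf w$ in which $\mathbf w$ is not plain, then $S$ is not INFB.
\end{proposition}

The proof relies on two lemmas. Define $\Z'$ by $\Z_h=\Z'x_1$ and, for new letters $y,y'$, put $\mathbf t=(y\Z'y')^\omega y\Z'$.

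\begin{lemma}
\label{L: extend}
If $S$ is not twisted, then it satisfies
\begin{equation}
\label{eq: extend}
\mathbf t\approx E(\mathbf tx_1)\,\mathbf t.
\end{equation}
\end{lemma}

\begin{proof}
Fix an evaluation in $S$ and take $i$ as in Fact~\ref{F: stable}. Write $\Z_{i+1}=\mathbf ux_1$. The word $\Z_i$ is a prefix of $\mathbf u$, so the values of $\mathbf u$ and $\mathbf ux_1$ are $\mathscr R$-related. As $\mathbf u$ is a suffix of $\mathbf t$, the values of $\mathbf t$ and $\mathbf tx_1$ are $\mathscr R$-related too. They are regular, because the value of $\mathbf t$ is $\mathscr R$-related to that of $(y\Z'y')^\omega$. By Lemma~\ref{L: twisted}(ii), the value of $E(\mathbf tx_1)$ is an idempotent in their $\mathscr R$-class, and the identity follows.
\end{proof}

A right infinite word $U$ over a finite alphabet is \textit{uniformly recurrent} if each of its finite subwords occurs in all its sufficiently long subwords. The next lemma is well known (see~\cite{Margolis-Sapir-95}).

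\begin{lemma}
\label{L: recurrent}
For a uniformly recurrent plain word $U$ and $k\ge1$, there is a number $A$ such that each subword of $U$ of length at least $A$ ends with an instance $\Z_k(a,\mathbf u_2,\dots,\mathbf u_k)$, where $a$ is the last letter of this subword.
\end{lemma}

\begin{proof}
For $k=1$ take $A=1$. Suppose that $A$ works for $k$, and choose $B$ so that each subword of length $B$ contains all subwords of length at most $A$. A subword of length at least $A+B+1$ ends with a required instance $\mathbf z$ of $\Z_k$ of length at most $A$. Since $\mathbf z$ also occurs among its first $B$ letters, the subword ends with $\mathbf{zuz}$ for a non-empty word $\mathbf u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: not INFB}]
The identity $\Z_n\approx\mathbf w$ fails in $\mathrm{TSL}$ when all letters are sent to $e$. So $S$ is not twisted. Substitute $x_1$ for the letters of $\mathbf w$ that do not occur in $\Z_n$, and multiply both sides on the right by $x_{n+1}\Z_n$. After increasing $n$ by one, we may thus assume that $\mathbf w$ involves only $x_1,\dots,x_n$ and has a subword $x_k^*x_\ell$, possibly with $k=\ell$.

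Let $G$ be the direct product of the maximal subgroups of $S$. By the Oates--Powell theorem~\cite{Oates-Powell-64}, the group variety generated by $G$ is defined by laws in $m_0$ variables for some $m_0$. Put $m=\max\{n,h+2,m_0\}$ and let $\mathbf V$ be the variety defined by all identities of $S$ in at most $m$ letters. This variety contains $S$ and is FB by Birkhoff's theorem~\cite[Section~V.4]{Burris-Sankappanavar-81}. We show that it is locally finite.

Let $T\in\mathbf V$. Then $T$ satisfies $x^\omega\approx x^{2\omega}$, $\Z_n\approx\mathbf w$ and~\eqref{eq: extend}. The subgroups of $T$ are locally finite. Indeed, any $m$ elements of $T$ generate a finite member of $\var S$. Hence each $m$-generated subgroup of $T$ divides a finite power of the reduct of $S$, and so it divides a finite power of $G$. Since $m\ge m_0$, all subgroups of $T$ lie in the locally finite variety generated by $G$.

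Suppose that $T$ is finitely generated and infinite. Then a finite set $X$ generates $T$ as a semigroup. Represent each element of $T$ by the plain word over $X$ that is least in the shortlex order. The set of representatives is infinite and closed under taking subwords. By the standard compactness argument (see~\cite{Sapir-14}), there is a uniformly recurrent word $U$ all of whose finite subwords are representatives. Distinct subwords of $U$ have distinct values in $T$, and we identify them with these values. Put
\[
D=\{g\in T\mid \mathbf v\le_{\mathscr J}g\text{ for some subword $\mathbf v$ of $U$}\}.
\]
Every factor of an element of $D$ belongs to $D$.

\smallskip
\textbf{Step 1}: if $g\in D$, then $(g^*g)^\omega\in D$.

Let $\mathbf v=pgq$ be a subword of $U$, where $p,q\in T^1$. Some word $\mathbf{vuv}$ is a subword of $U$ as well, so $gyg\in D$ for $y=q\mathbf up$. Iterating this observation, we find $y_1,\dots,y_n\in T$ such that $D$ contains
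\[
\Z_{n+1}(g,y_1,\dots,y_n)=\Z_n(gy_1,\dots,gy_n)\,g=\mathbf w(gy_1,\dots,gy_n)\,g.
\]
The last product has the factor $(gy_k)^*gy_\ell=y_k^*g^*gy_\ell$. Hence $g^*g\in D$. Applying the same argument to $g^*g$ and repeating, we obtain $(g^*g)^{2^j}\in D$ for all $j$, and so $(g^*g)^\omega\in D$.

\smallskip
\textbf{Step 2}: all sufficiently long subwords of $U$ lie in one regular $\mathscr J$-class of $T$.

Take $A$ from Lemma~\ref{L: recurrent} with $k=h$. Fix a subword $\mathbf g$ of $U$ of length $A$ and put $f=(\mathbf g^*\mathbf g)^\omega$. We claim that $f\mathbf s\gR f$ whenever $\mathbf{gs}$ is a subword of $U$.

This is trivial for the empty word $\mathbf s$. Suppose that $t=f\mathbf s\gR f$ and that $\mathbf{gs}a$ is a subword of $U$ for some $a\in X$. By Lemma~\ref{L: recurrent}, the word $\mathbf{gs}$ ends with an instance $\mathbf z$ of $\Z'$ in which $x_1=a$. Since $f\in T\mathbf g$, we have $t=p\mathbf z$ for some $p\in T$. The element $t$ is regular, say $t=tt't$. At $y=p$ and $y'=t'$ the word $\mathbf t$ takes the value $(tt')^\omega t=t$. Hence~\eqref{eq: extend} gives $t=E(ta)t\in taT$, that is, $ta\gR t$. The claim follows by induction.

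Every finite subword of $U$ occurs to the right of $\mathbf g$, so it is $\mathscr J$-above $f$ by the claim. On the other hand, Step~1 provides a subword $\mathbf v$ with $\mathbf v\le_{\mathscr J}f$. Therefore, all subwords containing $\mathbf v$ are $\mathscr J$-related to $f$.

\smallskip
\textbf{Step 3}: a contradiction.

Some tail of $U$ has the form $\mathbf v\mathbf u_1\mathbf v\mathbf u_2\mathbf v\cdots$, where the words $\mathbf u_j$ have bounded length. By Step~2 and the periodicity of $T$, the element $\mathbf v$ is regular and $\mathbf v\mathbf u_j\mathbf v\gH\mathbf v$. Let $v'$ be an inverse of $\mathbf v$. By Green's lemma, the elements $g_j=\mathbf v\mathbf u_j\mathbf vv'$ belong to the group $H_{\mathbf vv'}$. There are only finitely many distinct $g_j$, so they generate a finite subgroup. But the elements
\[
g_1g_2\cdots g_j\,\mathbf v=\mathbf v\mathbf u_1\mathbf v\cdots\mathbf u_j\mathbf v\qquad(j\ge1)
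\]
are pairwise distinct. This contradiction shows that $\mathbf V$ is locally finite.
\end{proof}

\section{Classification of finite involution semigroups}
\label{sec: classification}

\begin{sortlemma}
\label{SL: 1}
If all Zimin words are isoterms for $S$, then $S$ is INFB. Otherwise $S$ is not INFB.
\end{sortlemma}

\begin{proof}
Let all Zimin words be isoterms for $S$, and let $S$ lie in a variety defined by identities in at most $m$ letters. By Lemma~\ref{L: S(W)}, this variety contains $S(W)$, where $W$ is the set of all finite subwords of $U_m$. Since $S(W)$ is finitely generated and infinite, $S$ is INFB.

Now let $S$ satisfy a non-trivial identity $\Z_n\approx\mathbf w$. If $\mathbf w$ is not plain, then Proposition~\ref{P: not INFB} applies. If $\mathbf w$ is plain, then by Fact~\ref{F: Sapir}(i) the reduct of $S$ lies in a locally finite FB semigroup variety. A finite basis of that variety also defines a locally finite variety of involution semigroups, which contains $S$.
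\end{proof}

It remains to recognize the two cases of Sorting Lemma~\ref{SL: 1} from the structure of $S$. The first two lemmas below extract a relation in one variable from an identity for a Zimin word. Here $\Z_0$ is the empty word.

\begin{lemma}
\label{L: group}
Let $k\ge0$ and let $t_1,\dots,t_\ell$ be the consecutive letters of $\Z_k$, where $\ell=2^k-1$. Suppose that elements $\alpha_j,\beta_j$ of a group $G$ satisfy
\[
\alpha_0t_1\alpha_1\cdots t_\ell\alpha_\ell=\beta_0t_1\beta_1\cdots t_\ell\beta_\ell
\]
for all values of $x_1,\dots,x_k$ in $G$. Then $\alpha_j^{-1}\beta_j\in\zeta_k(G)$ for all $j$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. If $k>0$, then for fixed $x_1,\dots,x_{k-1}$ the equality reads $px_kq=p'x_kq'$. As it holds for all $x_k$, the element $p'^{-1}p=q'q^{-1}$ is central. Thus $p=p'$ and $q=q'$ in $G/\zeta_1(G)$ for all $x_1,\dots,x_{k-1}$, and the induction hypothesis applies to both halves.
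\end{proof}

\begin{lemma}
\label{L: descent}
Let $S$ satisfy a non-trivial identity $\Z_n\approx\mathbf w$. Then there is a possibly empty word $\mathbf u\ne x$ in $x$ and $x^*$ such that $a\preccurlyeq\mathbf u(a)$ for every projection $e$ and every $a\in eSe$. The value of the empty word is understood to be $e$.
\end{lemma}

\begin{proof}
If $\mathbf w$ involves letters outside $\Z_n$, then substituting $x_1^{2^n}$ for them keeps the identity non-trivial. So assume that it does not. Let $i$ be the largest index such that deleting $x_1,\dots,x_{i-1}$ and their starred versions leaves a non-trivial identity. Write $x$ for $x_i$. The identity obtained has the form
\begin{equation}
\label{eq: deleted}
xt_1x\cdots t_\ell x\approx\mathbf u_0t_1\mathbf u_1\cdots t_\ell\mathbf u_\ell,
\end{equation}
where $t_1\cdots t_\ell=\Z_{n-i}(x_{i+1},\dots,x_n)$ and the $\mathbf u_j$ are possibly empty words in $x$ and $x^*$, not all equal to $x$. It holds in the involution monoid $eSe$. We show that $a\preccurlyeq\mathbf u_j(a)$ for all $j$ and all $a\in eSe$.

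By Lemma~\ref{L: order}(iv), it suffices to consider a regular $\mathscr J$-class $J$ and $c\in J\cap eSe$ with $cac\in J$. Note that $H_c\subseteq eSe$. In Rees coordinates let $H_c=\{(\mu,g,\lambda)\mid g\in G\}$. For each $s$ with $csc\in J$ there is $\gamma(s)\in G$ such that
\[
(\mu,g,\lambda)\,s\,(\mu,g',\lambda)=(\mu,g\gamma(s)g',\lambda)\quad\text{for all }g,g'\in G.
\]
In~\eqref{eq: deleted}, substitute $a$ for $x$ and elements of $H_c$ for the other letters, and multiply by $c$ on both sides. The left side lies in $J$, and hence so does the right side. Taking all these elements equal to $c$, we see that $c\,\mathbf u_j(a)\,c\in J$ for each $j$. Taking them arbitrarily, we obtain the hypothesis of Lemma~\ref{L: group} with $\alpha_j=\gamma(a)$ and $\beta_j=\gamma(\mathbf u_j(a))$. Therefore $cac\sim c\,\mathbf u_j(a)\,c$.
\end{proof}

For non-twisted $S$, the word $\mathbf u$ can be replaced with a canonical one.

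\begin{lemma}
\label{L: canonical}
Let $S$ be non-twisted, $e$ a projection and $\mathbf u\ne x$ a possibly empty word in $x$ and $x^*$. If $a\preccurlyeq\mathbf u(a)$ for all $a\in eSe$, then $a\preccurlyeq E(a)a$ for all $a\in eSe$.
\end{lemma}

\begin{proof}
\textbf{Case 1}: $\mathbf u=(xx^*)^kx$ for some $k\ge1$. Then
\[
a\preccurlyeq(aa^*)^ka\preccurlyeq(aa^*)^{2k}a\preccurlyeq\dots\preccurlyeq(aa^*)^{\omega k}a=E(a)a.
\]

\textbf{Case 2}: $\mathbf u$ is not of this form. Then $\mathbf u$ is empty, or begins with $x^*$, or ends with $x^*$, or contains $xx$ or $x^*x^*$. Fix a regular $\mathscr J$-class $J$ such that $K=J\cap eSe$ is non-empty. By Lemma~\ref{L: twisted}, $J^*=J$ and $K^*=K$.

First we check that $K$ is a subsemigroup. Given $u,v\in K$, choose $b\in R_{u^*}\cap L_{v^*}\subseteq K$. Since $uu^*,v^*v\in J$, we have $ubv\in J$, and so $u\,\mathbf u(b)\,v\in J$. By the shape of $\mathbf u$, one of the products $uv$, $ub^*$, $b^*v$, $bb$, $b^*b^*$ lies in $J$. As $b^*\in L_u\cap R_v$ and $(bb)^*=b^*b^*$, each possibility gives $uv\in J$. So $K$ is a subsemigroup. It is completely simple, being contained in one $\mathscr J$-class of $S$.

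Let $N$ be the set of all $a\in eSe$ such that $cac\in J$ for some $c\in K$. For such $a,c$ and any $u,v\in K$, we successively get $ac\in K$, $uac\in K$, $ua\in K$ and $uav\in K$. It follows that $N$ is an involution submonoid of $eSe$ and $K$ is an ideal of $N$. Define a congruence on the involution monoid $N$ by
\[
a\equiv b\quad\text{if}\quad uav\sim ubv\ \text{ for all }u,v\in K.
\]
By Lemma~\ref{L: order}(ii), $a\equiv\mathbf u(a)$ for all $a\in N$. By Lemma~\ref{L: order}(iv), it is enough to prove that $a\equiv E(a)a$ for all $a\in N$. If $\mathbf u$ is empty, then $\equiv$ is the universal relation. Two subcases remain.

\textbf{Subcase 2.1}: $\mathbf u$ has length at least two. The sequence $a$, $\mathbf u(a)$, $\mathbf u(\mathbf u(a)),\dots$ contains some element $b$ twice. Then $a\equiv b$, and $b$ equals arbitrarily long products of $b$ and $b^*$. A product of more than $|S|$ factors has two equal prefixes. Hence $b\le_{\mathscr J}f$ for an idempotent $f$ that is itself a product of $b$ and $b^*$. Since $f\gJ f^*$, we also have $f\le_{\mathscr J}b$. Thus $b$ is regular, and $E(a)a\equiv E(b)b=b\equiv a$.

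\textbf{Subcase 2.2}: $\mathbf u=x^*$. Then $N/{\equiv}$ is commutative. The image of $K$ in it is a group and an ideal, so every idempotent acts identically on this image. Let $u,v\in K$, and put $s=uav$ and $t=uE(a)av$. Then $t\equiv E(a)s\equiv s$. Both $s$ and $t$ belong to $R_u\cap L_v$. Choosing idempotents $f\in R_u\cap K$ and $f'\in L_v\cap K$, we get $s=fsf'\sim ftf'=t$, as required.
\end{proof}

The next two lemmas go in the reverse direction. Define words $\mathbf p_j$ and $\mathbf g_j$ by
\[
\mathbf p_1=x_1,\qquad\mathbf g_j=E(\mathbf p_j),\qquad\mathbf p_{j+1}=\Z_jx_{j+1}\mathbf g_j.
\]
By induction, $\Z_j$ is a prefix of $\mathbf g_j$.

\begin{lemma}
\label{L: uniform}
Let $S$ be non-twisted, and suppose that $a\preccurlyeq E(a)a$ for every projection $e$ and every $a\in eSe$. Then $\Z_h\preccurlyeq\mathbf g_h\Z_h$ under every evaluation in $S$.
\end{lemma}

\begin{proof}
Fix an evaluation. Denote the values of $\Z_j$, $\mathbf p_j$, $\mathbf g_j$ by $z_j$, $p_j$, $g_j$, and keep the notation $x_j$ for the values of the letters. First we show that, for regular $u\in S$,
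\begin{equation}
\label{eq: R}
uz_j\gR u\quad\text{if and only if}\quad ug_j\gR u.
\end{equation}
The ``if'' part holds because $\Z_j$ is a prefix of $\mathbf g_j$. For $j=1$, the ``only if'' part is Lemma~\ref{L: twisted}(ii). Suppose that it holds for $j$ and that $uz_{j+1}\gR u$. Then $u'=uz_jx_{j+1}$ satisfies $u'z_j\gR u'\gR u$. Hence $up_{j+1}=u'g_j\gR u$, and $ug_{j+1}\gR u$ by Lemma~\ref{L: twisted}(ii).

Take $i$ as in Fact~\ref{F: stable}, and put
\[
r=z_i,\qquad e=E(r),\qquad r'=r^*(rr^*)^{2\omega-1}.
\]
Then $er=r$, $rr'=e$ and $r'e=r'$. In particular, $sr'r=s$ for all $s\in S^1r$. We prove by induction that $z_j\preccurlyeq g_jz_j$ for $i<j\le h$.

Applying~\eqref{eq: R} to $u=z_ix_{i+1}$ gives $p_{i+1}\gR r$. So $g_{i+1}=e$ by Lemma~\ref{L: twisted}(ii), and $z_{i+1}=g_{i+1}z_{i+1}$.

Suppose that $i<j<h$ and $z_j\preccurlyeq g_jz_j$. The elements $z_j$ and $g_j$ lie in $rS\subseteq eS$, and $g_j^*=g_j$. Hence $p_{j+1}=z_jx_{j+1}g_j\in eSe$, and the hypothesis of the lemma yields
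\[
z_{j+1}=z_jx_{j+1}z_j\preccurlyeq p_{j+1}z_j\preccurlyeq b,\quad\text{where }b=g_{j+1}p_{j+1}z_j.
\]
The element $u=g_{j+1}p_{j+1}=E(p_{j+1})p_{j+1}$ is $\mathscr R$-related to $g_{j+1}$ and satisfies $ug_j=u$. By~\eqref{eq: R}, $b=uz_j\gR g_{j+1}$. Since $b\in Sr$, we have $br'\gR b$, and therefore $E(br')=g_{j+1}$.

Now put $a=z_{j+1}r'\in eSe$. Then $a\preccurlyeq br'$, so
\[
a\preccurlyeq E(a)a\preccurlyeq E(br')a=g_{j+1}a.
\]
Multiplying on the right by $r$, we obtain $z_{j+1}\preccurlyeq g_{j+1}z_{j+1}$.
\end{proof}

\begin{lemma}
\label{L: lifting}
There are a number $n$ and a plain word $\mathbf v(x_1,\dots,x_n,y)$ containing $y$ such that
\[
\Z_n(a,s_2,\dots,s_n)=\mathbf v(a,s_2,\dots,s_n,b)
\]
for all $a,b,s_2,\dots,s_n\in S$ with $a\preccurlyeq b$.
\end{lemma}

\begin{proof}
Choose $d$ with $2^d\ge\omega+2$ and put $\mathbf a_j=\Z_{1+jd}$ for $j\ge0$. Then
\begin{equation}
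\label{eq: copies}
\mathbf a_{j+1}=\mathbf a_jt_1\mathbf a_j\cdots t_{2^d-1}\mathbf a_j
\end{equation}
for some letters $t_1,\dots,t_{2^d-1}$. Let $\mathbf b_0=y$. Define $\mathbf b_{j+1}$ by replacing the copies of $\mathbf a_j$ numbered $2,\dots,\omega+1$ in~\eqref{eq: copies} with $\mathbf b_j$. The first and the last copy are left unchanged. We claim that $n=1+Ld$ and $\mathbf v=\mathbf b_L$ are as required, where $L=|S|(|S|+2)$.

Let $a_j,b_j$ be the values of $\mathbf a_j,\mathbf b_j$ at $x_1=a$, $y=b$ and $x_i=s_i$ for $i\ge2$. Then $a_j\preccurlyeq b_j$ for all $j$, and $a_j=b_j$ implies $a_{j+1}=b_{j+1}$. The chain $a_0\ge_{\mathscr J}\dots\ge_{\mathscr J}a_L$ has $|S|+2$ consecutive terms $a_i,\dots,a_{i+|S|+1}$ in one $\mathscr J$-class $J$, which is regular by~\eqref{eq: copies}. We have $a_{i+1}=a_ipa_i$ and $b_{i+1}=a_ip'a_i$ with $p\preccurlyeq p'$. So Lemma~\ref{L: order}(ii) gives $a_{i+1}\sim_{|S|}b_{i+1}$.

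It remains to check that, for $k\ge1$, if $a_j\sim_kb_j$ in $J$ and $a_{j+1}\in J$, then $a_{j+1}\sim_{k-1}b_{j+1}$. Write $a_j=(\mu,g,\lambda)$ and $b_j=(\mu,gz,\lambda)$ with $z\in\zeta_k(G)$. Let $f$ be an idempotent in the $\mathscr L$-class of $a_j$ and $b_j$. Multiplying the values of the letters $t_q$ on the left by $f$ changes neither $a_{j+1}$ nor $b_{j+1}$, and puts all factors into $J$. Hence $a_{j+1}=(\mu,gc_1g\cdots c_{2^d-1}g,\lambda)$ for some $c_q\in G$, while $b_{j+1}$ is obtained by replacing $\omega$ of the factors $g$ with $gz$. Since $z$ is central modulo $\zeta_{k-1}(G)$ and $z^\omega=1$, the assertion follows.

After $|S|$ such steps we reach $a_{i+|S|+1}=b_{i+|S|+1}$. Therefore $a_L=b_L$.
\end{proof}

\begin{sortlemma}
\label{SL: 2}
If $S$ is not twisted, then exactly one of the following holds:
\begin{itemize}
\item[\textup{(i)}] all Zimin words are isoterms for $S$;
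\item[\textup{(ii)}] $a\preccurlyeq E(a)a$ for every projection $e$ and every $a\in eSe$.
\end{itemize}
\end{sortlemma}

\begin{proof}
If~(i) fails, then~(ii) holds by Lemmas~\ref{L: descent} and~\ref{L: canonical}. If~(ii) holds, then by Lemmas~\ref{L: uniform} and~\ref{L: lifting}, $S$ satisfies
\[
\Z_{h+n-1}=\Z_n(\Z_h,x_{h+1},\dots,x_{h+n-1})\approx\mathbf v(\Z_h,x_{h+1},\dots,x_{h+n-1},\mathbf g_h\Z_h).
\]
The right side is not plain, so~(i) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Conditions~(i) and~(ii) are equivalent by Sorting Lemma~\ref{SL: 1}. For non-twisted $S$, conditions~(ii) and~(iii) are equivalent by Sorting Lemma~\ref{SL: 2}. If $S$ is twisted, then each of its identities $\Z_n\approx\mathbf w$ holds in $\mathrm{TSL}$ and is therefore plain. In this case, as in~\cite{ADPV-14}, the equivalence of~(ii) and~(iii) follows from Fact~\ref{F: Sapir}(i).

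Green's relations, idempotent powers, Rees coordinates and hypercenters of maximal subgroups can be computed from the multiplication table in polynomial time. Lemma~\ref{L: twisted}(i), Fact~\ref{F: Sapir}(ii) and the definition of $\preccurlyeq$ quantify over a bounded number of elements. Hence~(iii) can be tested in polynomial time.
\end{proof}

\section{An INFB involution monoid that is not twisted}
\label{sec: example}

Let $C=\{1,a,a^2,a^3\}$ be the cyclic monoid with $a^4=a^2$. Let $Q$ consist of $C$, a zero, and the sixteen symbols $sct$ with $s,t\in C$. The monoid $C$ acts on these symbols by multiplying $s$ on the left and $t$ on the right, and
\[
(sct)(s'ct')=
\begin{cases}
sct'&\text{if }ts'\ne a^3,\\
0&\text{if }ts'=a^3.
\end{cases}
\]
This multiplication is associative. Since $C$ is commutative, we obtain an involution on $Q$ by putting $(sct)^*=tcs$ and fixing the other elements.

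The monoid $Q$ is an instance of the generalized Dilworth--Perkins construction of O.~Sapir~\cite{Sapir-18,Sapir-21}, which is the main tool of~\cite{Gusev-Sapir-22}. Namely, let $\tau$ be the congruence on the free monoid over $\{a,c\}$ generated by $a^2=a^4$ and $c=c^2=cac=ca^2c$. Then $Q$ is $M_\tau(c)$, the Rees quotient that retains only the $\tau$-classes dividing the class of $c$. Its involution is induced by word reversal.

\begin{proposition}
\label{P: example}
The 21-element involution monoid $Q$ is INFB, but $\var Q$ does not contain $\mathrm{TSL}$.
\end{proposition}

\begin{proof}
No square in $C$ equals $a^3$. Hence $(cs)(sct)(tc)=c$, so the symbols $sct$ form one regular $\mathscr J$-class, and $(sct)(sct)^*=scs$ lies in this class. The other regular elements are $1$, $a^2$, $a^3$ and $0$. They are fixed by the involution and belong to subgroups. By Lemma~\ref{L: twisted}(i), $Q$ is not twisted.

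We have $E(a)a=a^3$, $cac=c$ and $ca^3c=0$. Thus $a\not\preccurlyeq E(a)a$, and Theorem~\ref{T: main} applies with $e=1$.
\end{proof}

\section{The Eilenberg--Sch\"utzenberger problem for involution semigroups}
\label{sec: ES}

Eilenberg and Sch\"utzenberger~\cite{ES-76} asked whether a finite algebra must generate a FB variety if finitely many identities define the finite members of that variety. M.~Sapir~\cite{Sapir-88} deduced an affirmative answer for semigroups from his description of the INFB property. With Theorem~\ref{T: main} available, his argument extends to involution semigroups.

\begin{theorem}
\label{T: ES}
Let $S$ be a finite involution semigroup. Suppose that there is a finite set of identities $\Sigma$ whose finite models are exactly the finite members of $\var S$. Then $\var S$ is FB.
\end{theorem}

\begin{proof}
Let each identity in $\Sigma$ involve at most $m$ letters. Suppose first that $S$ is INFB. By Theorem~\ref{T: main} and Lemma~\ref{L: S(W)}, the finite involution semigroup $S(\{\mathbf u\})$ satisfies $\Sigma$ for every finite subword $\mathbf u$ of $U_m$. So all these algebras belong to $\var S$. They have boundedly many generators and unbounded orders, which contradicts the local finiteness of $\var S$.

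Hence $S$ lies in a locally finite FB variety $\mathbf V$. The subvariety of $\mathbf V$ defined by $\Sigma$ is FB and contains $S$. It is generated by its finite members, and all of them belong to $\var S$. Therefore it equals $\var S$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ADPV-14}
Auinger, K., Dolinka, I., Pervukhina, T. V., Volkov, M. V. (2014). Unary enhancements of inherently non-finitely based semigroups. \textit{Semigroup Forum} 89: 41--51.

\bibitem{ADV-12}
Auinger, K., Dolinka, I., Volkov, M. V. (2012). Matrix identities involving multiplication and transposition. \textit{J. Eur. Math. Soc.} 14: 937--969.

\bibitem{Burris-Sankappanavar-81}
Burris, S., Sankappanavar, H. P. (1981). \textit{A Course in Universal Algebra}. New York: Springer.

\bibitem{Dolinka-10}
Dolinka, I. (2010). On identities of finite involution semigroups. \textit{Semigroup Forum} 80: 105--120.

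\bibitem{ES-76}
Eilenberg, S., Sch\"utzenberger, M. P. (1976). On pseudovarieties. \textit{Adv. Math.} 19: 413--418.

\bibitem{Gusev-Sapir-22}
Gusev, S. V., Sapir, O. B. (2022). Classification of limit varieties of $\mathscr J$-trivial monoids. \textit{Comm. Algebra} 50: 3007--3027. arXiv:2009.06904.

\bibitem{Margolis-Sapir-95}
Margolis, S. W., Sapir, M. V. (1995). Quasi-identities of finite semigroups and symbolic dynamics. \textit{Israel J. Math.} 92: 317--331.

\bibitem{Oates-Powell-64}
Oates, S., Powell, M. B. (1964). Identical relations in finite groups. \textit{J. Algebra} 1: 11--39.

\bibitem{Perkins-69}
Perkins, P. (1969). Bases for equational theories of semigroups. \textit{J. Algebra} 11: 298--314.

\bibitem{Rhodes-Steinberg-09}
Rhodes, J., Steinberg, B. (2009). \textit{The $q$-theory of Finite Semigroups}. New York: Springer.

\bibitem{Sapir-87a}
Sapir, M. V. (1988). Problems of Burnside type and the finite basis property in varieties of semigroups. \textit{Math. USSR-Izv.} 30: 295--314.

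\bibitem{Sapir-87b}
Sapir, M. V. (1988). Inherently nonfinitely based finite semigroups. \textit{Math. USSR-Sb.} 61: 155--166.

\bibitem{Sapir-88}
Sapir, M. V. (1988). Sur la propri\'et\'e de base finie pour les pseudovari\'et\'es de semigroupes finis. \textit{C. R. Acad. Sci. Paris S\'er. I Math.} 306: 795--797.

\bibitem{Sapir-93}
Sapir, M. V. (1993). Identities of finite inverse semigroups. \textit{Internat. J. Algebra Comput.} 3: 115--124.

\bibitem{Sapir-14}
Sapir, M. V. (2014). \textit{Combinatorial Algebra: Syntax and Semantics}. Cham: Springer.

\bibitem{Sapir-18}
Sapir, O. B. (2018). Lee monoids are non-finitely based while the sets of their isoterms are finitely based. \textit{Bull. Aust. Math. Soc.} 97: 422--434.

\bibitem{Sapir-21}
Sapir, O. B. (2021). Limit varieties of $J$-trivial monoids. \textit{Semigroup Forum} 103: 236--260.

\bibitem{Volkov-01}
Volkov, M. V. (2001). The finite basis problem for finite semigroups. \textit{Sci. Math. Jpn.} 53: 171--199.

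\end{thebibliography}
\end{document}
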